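\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Skew Lines via Fitting Ideals]{Pairs of Skew Lines on Cubic Threefolds via Fitting Ideals}
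\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14J30}
\keywords{Hilbert scheme, cubic threefold, skew lines, Fitting ideal}

\begin{document}

\begin{abstract}
Zhang proved that the pairs of skew lines on a smooth cubic threefold lie on a smooth component of the Hilbert scheme, isomorphic to the Hilbert square of the Fano surface. We give a short direct proof. The universal family is cut out by a single Fitting ideal, and the theorem is read off from the minors of a $2\times4$ matrix. The argument uses neither the intermediate Jacobian nor the corresponding theorem for projective space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex cubic threefold $X$ in $\BP^4$. Write $F$ for its Fano surface of lines and $F^{[2]}$ for the Hilbert scheme of two points on $F$. Taking the union of two disjoint lines defines a rational map
\begin{equation}\label{eqn_union}
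F^{[2]}\dashrightarrow \Hilb^{2n+2}(X),\qquad \{L_1,L_2\}\mapsto L_1\cup L_2 .
\end{equation}
The closure of its image is an irreducible component $H(X)$, known as the \textit{Hilbert scheme of a pair of skew lines}.

Zhang showed that \eqref{eqn_union} extends to an isomorphism onto $H(X)$, and has given two proofs. Both place $H(X)$ inside the analogous component $H(\BP^4)$. They rely on the smoothness of $H(\BP^4)$, which Chen, Coskun, and Nollet \cite{CCN} obtained by computing a versal deformation space, and on its description as an iterated blow-up. The first proof \cite{Zhang1} then classifies the double lines in $X$ and invokes Beauville's analysis \cite{Beauville} of the theta divisor of the intermediate Jacobian. The second \cite{Zhang2} shows, by Jacobian computations and a depth estimate, that the last blow-up center restricts to a reduced divisor. Since the statement concerns only $X$, it is natural to ask the following.

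\begin{question}\label{question}
Can the universal family over $F^{[2]}$ be written down directly on $X$?
\end{question}

\subsection{The Universal Family}
A length-two subscheme $\xi\subseteq F$ carries a family of lines $\cL_\xi$, with a finite map $q:\cL_\xi\to X$. We answer Question \ref{question} by taking the subscheme $Z_\xi\subseteq X$ defined by the zeroth Fitting ideal of $q_*\cO_{\cL_\xi}$. This leads to Zhang's theorem in the following explicit form.

\begin{theorem}[cf. Theorem \ref{main_theorem}]\label{intro_theorem}
The assignment $\xi\mapsto Z_\xi$ is an isomorphism $F^{[2]}\to H(X)$. In particular, $H(X)$ is smooth and is the blow-up of $\Sym^2F$ along the diagonal.
\end{theorem}

Because the family is given from the start, there is no rational map to extend and no flat limit to classify. We only compute a Hilbert polynomial and the kernel of a differential. The equation of $X$ never appears, and the splitting type of the normal bundle of a line plays no role in these computations. Two results on which the earlier arguments rest, the smoothness of $H(\BP^3)$ and the regularity of the span map on the blow-up of $F\times F$, come out as corollaries.

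\subsection{Relation to Earlier Constructions}
The individual schemes $Z_\xi$ are the four types found in \cite{CCN} for projective space and in \cite{Zhang1} for cubic threefolds. The closest method is that of Ramkumar \cite{Ramkumar}, who treats pairs of linear subspaces of projective space. He starts from the product of the two ideals, extends it over charts of a blow-up by adjoining explicit cross terms, and checks that the differential is injective at a Borel-fixed point. We also argue through the differential, and our local equations are the analogues of his. The Fitting ideal lets us do without the charts, the Gr\"obner bases, and the group action, which is not available on a cubic.

Defining the image of a finite map by a Fitting ideal goes back to Teissier \cite{Teissier}. Heinrich, Skjelnes, and Stevens \cite{HSS} used it to identify a moduli space of Cohen--Macaulay curves with the twisted cubic component of the Hilbert scheme of $\BP^3$; see also the earlier work of Freiermuth and Trautmann \cite{FT} on stable sheaves. What we add is the application of this device to $F^{[2]}$, and the first-order computation in Section \ref{subsection_step2}.

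\subsection*{Outline}
Section \ref{section_prelim} lists the standard facts we use and computes one Fitting ideal. Section \ref{section_main} proves Theorem \ref{intro_theorem}. Section \ref{section_other} contains the two corollaries.

\section{Preliminaries}\label{section_prelim}

All schemes are of finite type over $\C$, and points are closed points.

\subsection{Lines on a Cubic Threefold}\label{subsection_lines}
The following facts are classical; see \cite{CG} or \cite[Chapters 2 and 5]{Huy}. The scheme $F=\Hilb^{n+1}(X)$ is a smooth irreducible projective surface, two general lines on $X$ are disjoint, and $H^1(N_{L|X})=0$ for every line $L$. We write $\cL\subseteq F\times X$ for the universal line. As for any smooth irreducible projective variety, $F^{[2]}$ is smooth, irreducible, and projective, and the cycle map $F^{[2]}\to\Sym^2F$ is the blow-up of the diagonal $\Delta_F$.

The vanishing of $H^1(N_{L|X})$ makes $\Hilb^{2n+2}(X)$ smooth of dimension four at every pair of skew lines. So the component $H(X)$, the closure of the locus of such pairs, carries the reduced structure even when the closure is taken scheme-theoretically.

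\subsection{Infinitesimal Families of Lines}\label{subsection_lifts}
Let $L\subseteq X$ be a line with ideal sheaf $I\subseteq\cO_X$. Since $X$ is a smooth threefold, $L$ is covered by affine open sets $U\subseteq X$ that meet $L$ and on which $I$ has two generators $x_1,x_2$. We call these \textit{charts}.

Let $(A,\mathfrak m)$ be a local Artin $\C$-algebra and $\Spec A\to F$ a morphism centered at $L$. Let $I_A\subseteq A\otimes\cO(U)$ be the ideal of the induced family of lines. Flatness gives $I_A/\mathfrak mI_A=I(U)$, and $\mathfrak m$ is nilpotent. Hence \textit{any lifts of $x_1,x_2$ to $I_A$ generate $I_A$}.

When $A=\C[e]/(e^2)$, the morphism is a tangent vector
\[
v\in T_LF=H^0(N_{L|X})=\Hom(I,\cO_L),
\]
and the lifts are
\begin{equation}\label{eqn_lifts}
x_i+ea_i,\qquad a_i\in\cO(U),\quad a_i|_L=v(x_i);
\end{equation}
see \cite[\S2]{HarDef}.

\subsection{Fitting Ideals}
If a module $M$ over a ring $R$ is presented by a matrix with $r$ rows, its zeroth Fitting ideal $\Fitt(M)\subseteq R$ is generated by the $r\times r$ minors. This ideal does not depend on the presentation and commutes with every base change \cite[\S20.2]{Eisenbud}, so it is defined for coherent sheaves. It is immediate that
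\[
\Fitt(R/J)=J,\qquad \Fitt(M\oplus M')=\Fitt(M)\cdot\Fitt(M').
\]

\begin{lemma}\label{lemma_minors}
Let $s,f_1,f_2,g_1,g_2$ be elements of a ring $R$. The Fitting ideal of the $R$-module $R[e]/(e^2-s,\ f_1+eg_1,\ f_2+eg_2)$ is generated by
\[
f_if_j-sg_ig_j\quad(1\le i,j\le2)\qquad\text{and}\qquad f_1g_2-f_2g_1 .
\]
\end{lemma}

\begin{proof}
The module is generated by $1$ and $e$, with relations $f_i+eg_i$ and $e(f_i+eg_i)$. So it is presented by the matrix
\[
\begin{pmatrix} f_1& sg_1& f_2& sg_2\\ g_1& f_1& g_2& f_2\end{pmatrix}.
\]
Up to sign, its $2\times 2$ minors are the listed elements and $s(f_1g_2-f_2g_1)$.
\end{proof}

\section{Hilbert Scheme of a Pair of Skew Lines}\label{section_main}

\subsection{Main Theorem}
A morphism $T\to F^{[2]}$ is the same as a closed subscheme $\eta\subseteq T\times F$ that is finite and flat of degree two over $T$.

\begin{definition}
For such an $\eta$, let $\cL_\eta=\eta\times_F\cL\subseteq\eta\times X$, and let $q:\cL_\eta\to T\times X$ be the finite morphism induced by $\eta\to T$. We define $Z_\eta\subseteq T\times X$ to be the closed subscheme with ideal $\Fitt(q_*\cO_{\cL_\eta})$.
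\end{definition}

Finite pushforwards and Fitting ideals commute with base change. Therefore the formation of $Z_\eta$ commutes with every base change $T'\to T$. In particular, the universal $\eta$ gives a subscheme $\mathcal Z\subseteq F^{[2]}\times X$ whose fiber over a point $\xi$ is $Z_\xi$.

\begin{theorem}\label{main_theorem}
The family $\mathcal Z$ is flat over $F^{[2]}$ and induces an isomorphism
\[
\delta:F^{[2]}=\Bl_{\Delta_F}\Sym^2F\longrightarrow H(X).
\]
Thus $H(X)$ is smooth, and its Hilbert--Chow morphism is the blow-up of the diagonal of $\Sym^2F$.
\end{theorem}

\subsection{Strategy of the Proof}
After describing the fibers $Z_\xi$, we proceed as follows.

\smallskip
\noindent\textbf{Step 1.} Show that $\mathcal Z$ defines an injective morphism $\delta:F^{[2]}\to\Hilb^{2n+2}(X)$.

\noindent\textbf{Step 2.} Show that the differential of $\delta$ is injective at every point.
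\smallskip

The type numbers in the next two headings are those of \cite{CCN} and serve only as names.

\subsection{Type (I) and Type (III) Schemes}
Suppose that $\xi$ consists of two distinct lines $L_1,L_2$, with ideals $I_1,I_2\subseteq\cO_X$.

\begin{lemma}\label{lemma_reduced}
The scheme $Z_\xi$ has ideal $I_1I_2$ and Hilbert polynomial $2n+2$.
\end{lemma}

\begin{proof}
The ideal is $\Fitt(\cO_{L_1}\oplus\cO_{L_2})=I_1I_2$. It agrees with $I_1\cap I_2$ away from $L_1\cap L_2$, which settles the case of disjoint lines.

If the lines meet at $p$, their union is a plane conic, with Hilbert polynomial $2n+1$. Its tangent space at $p$ has dimension two, so near $p$ it lies on a smooth surface $z=0$ in $X$, on which the two lines cross transversally. Thus there are local parameters $x,y,z$ at $p$ with $I_1=(x,z)$ and $I_2=(y,z)$. Now $I_1I_2=(xy,xz,yz,z^2)$ has colength one in $I_1\cap I_2=(xy,z)$, and the claim follows.
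\end{proof}

\subsection{Type (II) and Type (IV) Schemes}
Let $L$ be a line with ideal $I$ and conormal bundle $N^*=I/I^2$. A vector $v\in T_LF=\Hom(N^*,\cO_L)$ defines a contraction
\[
\iota_v:\det N^*\to N^*,\qquad x_1\wedge x_2\mapsto v(x_2)x_1-v(x_1)x_2 .
\]
Let $J_v\subseteq I$ be the preimage of the image of $\iota_v$. On a chart, with $a_i$ as in \eqref{eqn_lifts},
\begin{equation}\label{eqn_Jv}
J_v=I^2+(x_1a_2-x_2a_1).
\end{equation}
Observe that the homomorphism $v:I\to\cO_L$ vanishes on $J_v$.

\begin{lemma}\label{lemma_double}
Let $\xi\subseteq F$ be the length-two subscheme given by a nonzero vector $v\in T_LF$.
\begin{enumerate}
\item The scheme $Z_\xi$ has ideal $J_v$ and Hilbert polynomial $2n+2$.
\item If $w\in T_LF$ and $J_w\subseteq J_v$, then $w\in\C v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{lemma_minors}, applied to the equations \eqref{eqn_lifts} with $s=0$, gives the ideal \eqref{eqn_Jv}. Since $v\neq0$, the map of sheaves $\iota_v$ is injective, whether or not $v$ has zeros. So we have an exact sequence
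\begin{equation}\label{eqn_sequence}
0\to\det N^*\xrightarrow{\ \iota_v\ }N^*\to\cO_{Z_\xi}\to\cO_L\to0 .
\end{equation}
The bundles $N^*$ and $\det N^*$ on $L$ have the same degree and have ranks two and one. Their Hilbert polynomials therefore differ by $n+1$, and that of $Z_\xi$ is $2n+2$.

(2) The image of $\iota_w$ lies in that of the injective map $\iota_v$. Hence $\iota_w=\iota_v\circ\lambda$ for an endomorphism $\lambda$ of the line bundle $\det N^*$. Then $\lambda\in H^0(\cO_L)=\C$ and $w=\lambda v$.
\end{proof}

\subsection{Proof for Step 1}

\begin{proposition}\label{prop_injective}
The family $\mathcal Z$ is flat over $F^{[2]}$, and the induced morphism $\delta:F^{[2]}\to\Hilb^{2n+2}(X)$ is injective on points.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemma_reduced} and \ref{lemma_double}(1), the fibers of $\mathcal Z$ over closed points have Hilbert polynomial $2n+2$. By generic flatness, so do all fibers. As $F^{[2]}$ is integral, $\mathcal Z$ is flat \cite[Thm. III.9.9]{Hartshorne}.

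The support of $Z_\xi$ determines the support of $\xi$. If this is a single line, then $Z_\xi$ also determines the tangent direction, by Lemma \ref{lemma_double}(2).
\end{proof}

\subsection{Proof for Step 2}\label{subsection_step2}

\begin{proposition}\label{prop_differential}
The differential of $\delta$ is injective at every point $\xi\in F^{[2]}$.
\end{proposition}

\begin{proof}
Put $T=\Spec\C[t]/(t^2)$. A vector in the kernel is a flat deformation $\eta\subseteq T\times F$ of $\xi$ such that $Z_\eta=T\times Z_\xi$. We must show that $\eta=T\times\xi$.

Suppose first that $\xi=\{L_1,L_2\}$ is reduced, so that $\eta$ is a pair of vectors $v_i\in H^0(N_{L_i|X})$. Over $X\setminus L_2$, the scheme $Z_\eta$ is the deformation of $L_1$ given by $v_1$. Hence $v_1$ vanishes on the dense open set $L_1\setminus L_2$, and $v_1=0$. Likewise $v_2=0$.

Now let $\xi=\Spec\C[e]/(e^2)$ be given by a nonzero vector $v\in T_LF$. Lifting $e$ to $\cO_\eta$ and completing the square, we may write
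\[
\cO_\eta=\C[t,e]/(t^2,\ e^2-ct),\qquad c\in\C .
\]
By Section \ref{subsection_lifts}, on any chart $U$ the family $\cL_\eta$ is cut out by two equations
\begin{equation}\label{eqn_Leta}
(x_i+tp_i)+e(a_i+tb_i),\qquad i=1,2,
\end{equation}
where $p_i,a_i,b_i\in\cO(U)$ and $a_i|_L=v(x_i)$. Lemma \ref{lemma_minors}, with $s=ct$, gives generators for the ideal of $Z_\eta$. By assumption this ideal is $J_v+tJ_v$, so the coefficient of $t$ in each generator lies in $J_v$:
\begin{align}
x_ip_j+x_jp_i-ca_ia_j&\in J_v\qquad(1\le i,j\le 2),\label{eqn_sym}\\
x_1b_2-x_2b_1+p_1a_2-p_2a_1&\in J_v.\label{eqn_alt}
\end{align}
These relations hold for every choice of the equations \eqref{eqn_Leta}. Number $x_1,x_2$ so that $v(x_1)\neq0$ in the domain $\cO(L\cap U)$. We draw three conclusions in turn.

\smallskip
\textit{(a) The double point does not split.} Restricting \eqref{eqn_sym} to $L$ gives $c\,v(x_1)^2=0$. So $c=0$ and $\cO_\eta=\C[t,e]/(t^2,e^2)$.

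\smallskip
\textit{(b) Its support does not move.} The restriction of $\eta\to F$ to $\{e=0\}\cong T$ is a vector $u\in T_LF$ with $u(x_i)=p_i|_L$. Since $v$ vanishes on $J_v$, applying it to \eqref{eqn_sym} gives
\[
v(x_i)u(x_j)+v(x_j)u(x_i)=0 .
\]
The case $(i,j)=(1,1)$ yields $u(x_1)=0$, and then the case $(1,2)$ yields $u(x_2)=0$. So $u=0$.

\smallskip
\textit{(c) Its direction does not change.} By (b), the homomorphism $\cO_{F,L}\to\cO_\eta$ sends the maximal ideal into the square-zero ideal $\C e\oplus\C te$. It therefore has the form
\begin{equation}\label{eqn_hom}
h\mapsto h(L)+e\,dh(v)+te\,dh(w)
\end{equation}
for some $w\in T_LF$. In particular, $\cL_\eta$ is pulled back from a family over the subring $\C\oplus\C e\oplus\C te$. On every chart we may thus choose the equations \eqref{eqn_Leta} with $p_i=0$ and $b_i|_L=w(x_i)$. Then \eqref{eqn_alt} says that $J_w\subseteq J_v$, and Lemma \ref{lemma_double}(2) gives $w\in\C v$.

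\smallskip
It follows that \eqref{eqn_hom} kills the ideal $\{h: h(L)=dh(v)=0\}$ of $\xi$. So $\eta\subseteq T\times\xi$, and equality holds because both schemes have length four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
A morphism of projective $\C$-schemes that is injective on points and on Zariski tangent spaces is a closed immersion; the target need not be smooth or reduced (see \cite[Lem. II.7.4 and the proof of Prop. II.7.3]{Hartshorne}). By Propositions \ref{prop_injective} and \ref{prop_differential}, $\delta$ therefore identifies $F^{[2]}$ with a closed subscheme of $\Hilb^{2n+2}(X)$. This subscheme is integral, and it contains the locus of all pairs of skew lines as a dense subset. Hence it is $H(X)$.

Finally, the cycle of $Z_\xi$ is $L_1+L_2$ in Lemma \ref{lemma_reduced} and $2L$ in Lemma \ref{lemma_double}. So $\delta$ identifies the Hilbert--Chow morphism of $H(X)$ with the blow-up $F^{[2]}\to\Sym^2F$.
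\end{proof}

\section{Relations to Other Work}\label{section_other}

\subsection{Other Threefolds}
Propositions \ref{prop_injective} and \ref{prop_differential} use only that $X$ is a smooth projective threefold and that $F$ is smooth and irreducible. The same proof therefore gives the following.

\begin{corollary}
Let $Y\subseteq\BP^m$ be a smooth projective threefold that contains two disjoint lines, and suppose that its Hilbert scheme of lines $F(Y)$ is smooth and irreducible. Then the closure of the locus of pairs of skew lines in $\Hilb^{2n+2}(Y)$ is isomorphic to $F(Y)^{[2]}$.
\end{corollary}

For $Y=\BP^3$ this is the isomorphism $H(\BP^3)\cong Gr(2,4)^{[2]}$ of \cite[Thm. 1.1]{CCN}. For a smooth quadric threefold, whose lines are parameterized by $\BP^3$, the closure is $(\BP^3)^{[2]}$.

\subsection{The Span Map}
We return to the cubic $X$. The proof in \cite{Zhang1} uses that the rational map $(L_1,L_2)\mapsto\operatorname{Span}(L_1,L_2)$ is regular on $\Bl_{\Delta_F}(F\times F)$, a fact deduced there from \cite{Beauville}. The implication can now be reversed.

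\begin{corollary}
Every $Z\in H(X)$ lies in exactly one hyperplane, and this hyperplane defines a morphism $H(X)\to(\BP^4)^*$. Consequently, the span map extends to a morphism $\Bl_{\Delta_F}(F\times F)\to(\BP^4)^*$.
\end{corollary}

\begin{proof}
We first check that $H^1(\cO_Z(1))=0$. This is clear for two skew lines and for a conic with an embedded point. For a double line it follows from \eqref{eqn_sequence}, because $N^*(1)$ is a quotient of $\cO_L^{\oplus3}$. Hence $h^0(\cO_Z(1))=4$.

Let $L_1+L_2$ be the cycle of $Z$, where possibly $L_1=L_2$. By Lemmas \ref{lemma_reduced} and \ref{lemma_double}, the ideal of $Z$ contains the product of the ideals of $L_1$ and $L_2$. If $Z$ lay in a plane, it would thus lie in the conic $L_1+L_2$ of that plane. This is impossible, since a conic has Hilbert polynomial $2n+1$.

So the map $H^0(\cO_{\BP^4}(1))\to H^0(\cO_Z(1))$ has a one-dimensional kernel and is surjective. By cohomology and base change, these kernels form a line subbundle of $H^0(\cO_{\BP^4}(1))\otimes\cO_{H(X)}$, which defines the required morphism. For the last assertion, compose it with the quotient map $\Bl_{\Delta_F}(F\times F)\to F^{[2]}\cong H(X)$.
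\end{proof}

\end{document}
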